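\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\F{{\mathscr F}}
\def\X{{\mathscr X}}
\def\Y{{\mathscr Y}}
\def\sP{{\mathscr P}}
\def\sM{{\mathscr M}}
\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\bP{{\boldsymbol P}}
\def\bQ{{\boldsymbol Q}}
\def\bE{{\boldsymbol E}}
\def\ext{{\rm ex}(\sP_\mu)}
\def\eps{\varepsilon}
\def\law{\stackrel{\rm d}{=}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title[Tsirelson's equation with general noise]{Tsirelson's equation in discrete negative time with non-invertible and dependent noise}
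\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $\eta_k=\eta_{k-1}\cdot\xi_k$, $k\le0$, is studied when the noise acts by non-expansive maps of a compact space or by isometries of a Polish space. Independence of the noise is not assumed. If the noise has trivial tail, the solutions correspond to the invariant measures of a compact group of isometries. Necessary and sufficient conditions for uniqueness in law and for existence of a strong solution follow, for every noise law. For independent noise on a compact group, the relevant subgroup is characterized by a series of Fourier coefficients, which settles a problem left open by Hirayama and Yano.
\end{abstract}

\maketitle

\section{Introduction}

Once a stochastic equation is known to have solutions, one asks whether some solution is a function of the noise, and whether all solutions have the same law. We label the possible answers as Akahori, Uenishi and Yano \cite{AUY} do:
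\begin{center}
\begin{tabular}{c||c|c}
 & one law & several laws\\ \hline\hline
a strong solution exists & (C0) & (C2)\\ \hline
no strong solution exists & (C1) & (C3)
\end{tabular}
\end{center}
B.~Tsirelson \cite{Tsi} constructed a stochastic differential equation of type (C1). His construction rests on the recursion
\begin{equation}\label{eq}
\eta_k=\eta_{k-1}\cdot\xi_k,\qquad k\in-\N,
\end{equation}
on the circle. M.~Yor \cite{Yor} determined the type of this recursion for every sequence of independent $\xi_k$. The main theorem of \cite{AUY} extends his work to compact groups.

\begin{thm}[\cite{AUY}]\label{AUYthm}
Let $\eta_k$ and $\xi_k$ take values in a non-trivial compact metrizable group $G$, and let the $\xi_k$ be independent. Then $G$ acts transitively on the extremal solutions, which therefore form a homogeneous space $G/H_\mu$. The type is {\rm(C1)} iff $H_\mu=G$, it is {\rm(C2)} iff a certain normal subgroup $H^s_\mu\supset H_\mu$ is trivial, and it is {\rm(C3)} otherwise.
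\end{thm}

Hirayama and Yano \cite{HY1} identified $H_\mu$ with the subgroup in Csisz\'ar's theorem on infinite products \cite{Csi}. They showed that (C2) means $H_\mu=\{e\}$, and that the information which the noise lacks about an extremal solution is a uniform variable on $H_\mu$. This is now called a \emph{third noise}. Evans and Gordeeva \cite{EG} treated projective systems of compact groups, and Raja \cite{Raja} treated identically distributed noise on a class of locally compact groups.

Less is known when the noise is not invertible. For actions of compact semigroups, the strong solutions were described in \cite{HY2} under the hypothesis that the infinite product of the noise converges almost surely. For a finite state space and identically distributed noise, Yano \cite{Yano} characterized strongness by synchronization, and Ito, Sera and Yano \cite{ISY} constructed a third noise for the multiparticle equation. In all of these works the $\xi_k$ are independent.

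\medskip

Our purpose is to remove the group and the independence from Theorem \ref{AUYthm}. We let $\eta_k$ take values in a space $S$ and consider three situations.
\begin{itemize}
\item[(A)] $(S,d)$ is a compact metric space, and each map $x\mapsto x\cdot g$ is non-expansive, i.e., $1$-Lipschitz.
\item[(B)] $(S,d)$ is a complete separable metric space, and each map $x\mapsto x\cdot g$ preserves distances.
\item[(C)] $S$ is a locally compact second countable group, and the equation is $\eta_k=\phi_k(\eta_{k-1})\xi_k$ with continuous endomorphisms $\phi_k$.
\end{itemize}
Situation (A) contains arbitrary maps of a finite set and, after a change of metric, all continuous actions of compact metrizable semigroups on compact metric spaces. The noise law $\mu$ is the joint law of $\xi=(\xi_k)$, and $\sP_\mu$ is the set of solutions. Our main result is roughly as follows.

\begin{thm}\label{main}
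Assume {\rm(A)}, {\rm(B)} or {\rm(C)}, and let the noise have trivial tail. There are a complete separable metric space $T_\mu$ and a compact group $H_\mu$ of isometries of $T_\mu$ with the following properties.
\\{\rm(i)} $\sP_\mu$ is affinely homeomorphic to the set of $H_\mu$-invariant probability measures on $T_\mu$. The extremal solutions form the orbit space $T_\mu/H_\mu$.
\\{\rm(ii)} The extremal solution attached to an orbit has a third noise which is uniform on that orbit.
\\{\rm(iii)} A solution exists iff $T_\mu\neq\emptyset$. It is unique in law iff $H_\mu$ is transitive. The strong solutions correspond to the fixed points of $H_\mu$.
\\In situation {\rm(A)}, the space $T_\mu$ is compact and non-empty.
\end{thm}

The precise statements are Theorem \ref{structure} and Corollary \ref{types}. For a compact group, $T_\mu$ is $G$ and the orbits are the cosets of $H_\mu$. In fact the homogeneous space structure persists on every Polish group which admits a solution (Corollary \ref{polish}). Theorem \ref{arbitrary} extends the criteria (iii) to \emph{every} noise law. Example \ref{ex: sharp} shows that neither compactness nor non-expansiveness can be omitted from (A).

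\medskip

Yor's criterion is expressed directly in terms of the noise law. For non-abelian $G$, only upper and lower bounds of this kind for $H_\mu$ were obtained in \cite{AUY}, and finding a characterization was left open in \cite[Section 4.1]{HY1}. Our second result gives one. For an irreducible unitary representation $\rho$, put $R_k=\bE[\rho(\xi_k)]$, and let $\Pi_K$ be the orthogonal projection on the vectors fixed by a closed subgroup $K$. We write $|\cdot|$ for the Hilbert--Schmidt norm.

\begin{thm}\label{intro series}
In the setting of Theorem \ref{AUYthm}, $H_\mu$ is, up to conjugacy, the smallest closed subgroup $K$ for which there are constants $a_k\in G$ such that
\begin{equation}\label{series}
\sum_{k\le0}\bigl|\Pi_K\,\rho(a_{k-1})R_k\rho(a_k)^{-1}-\Pi_K\bigr|<\infty\qquad\text{for every }\rho .
\end{equation}
A strong solution exists iff $\sum_k(\dim\rho-|R_k|^2)<\infty$ for every $\rho$.
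\end{thm}

The last condition is equivalent to the determinant condition whose sufficiency was shown in \cite{AUY,EG}; its necessity is the new part. Related results are Liao's three-series theorem for almost sure convergence on Lie groups \cite{Liao} and Monakov's sufficient conditions for convergence to Haar measure \cite{Mon}. We also compute $(T_\mu,H_\mu)$ for independent noise on any compact semigroup (Theorem \ref{semigroup}), and we decide the type for dependent tail-trivial noise on a compact group (Proposition \ref{dependent}). In the remaining cases we have no formula for $H_\mu$ in terms of $\mu$ alone; it is defined as an isotropy group, as in \cite{AUY}.

The method comes from \cite{AUY}, where two solutions are coupled as in Yamada--Watanabe \cite{YW} and their relative position is shown to be independent of each. We couple infinitely many solutions, and their mutual distances produce a group where none was given. Recovering a space from the distances in a sample is an idea of Gromov \cite{Gro}. The group $H_\mu$ is an analogue of the Mackey group of a cocycle \cite{Zim}. A precursor of Theorem \ref{main}(ii) is the theorem of Brossard and Leuridan \cite{BL} on conditional laws which are uniform on a finite set.

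\medskip

Section \ref{sec: pre} contains the definitions and two lemmas on the remote past. In section \ref{sec: exist} we construct a solution of maximal support, and in section \ref{sec: orbit} we prove Theorem \ref{main}. The results that compute $H_\mu$ are stated in section \ref{sec: H}, illustrated in section \ref{sec: ex} and proved in section \ref{sec: proof}. Noise with non-trivial tail is treated in section \ref{sec: arb}.

\section{Definitions and preliminary facts}\label{sec: pre}

We write $\N=\{0,1,2,\dots\}$. Statements about measurability of random variables hold up to null sets. Spaces of probability measures carry the weak topology, and $\omega_K$ is the normalized Haar measure of a compact group $K$.

Let $S$ and $\Sigma$ be Polish spaces, and let $S\times\Sigma\ni(x,g)\mapsto x\cdot g\in S$ be Borel and continuous in $x$. This map may depend on $k$, which we suppress in the notation. For $w\in\Sigma^{-\N}$, the set of \emph{trajectories}
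\[
\X(w)=\{x\in S^{-\N}:\ x_k=x_{k-1}\cdot w_k\text{ for all }k\}
\]
is closed. Let $(\eta,\xi)$ be the coordinate process on $S^{-\N}\times\Sigma^{-\N}$, and set
\[
\F^\xi_k=\sigma(\xi_j:j\le k),\qquad\F_k=\sigma(\eta_j,\xi_j:j\le k),\qquad\F_{-\infty}=\bigcap_k\F_k .
\]
A \emph{noise law} is any probability measure $\mu$ on $\Sigma^{-\N}$. It is \emph{tail-trivial} if it is trivial on $\F^\xi_{-\infty}=\bigcap_k\F^\xi_k$. Fix a regular conditional law $\kappa_k$ of $\xi$ given $\F^\xi_k$ under $\mu$.

\begin{defi}
A \emph{solution} is a probability measure $\bP$ under which $\xi$ has law $\mu$, $\eta\in\X(\xi)$ a.s., and
\begin{equation}\label{causal}
\bE[f(\xi)\mid\F_k]=\kappa_kf,\qquad k\in-\N,
\end{equation}
for all bounded Borel $f$. It is \emph{strong} if each $\eta_k$ is $\F^\xi_k$-measurable. The convex set of solutions is denoted by $\sP_\mu$, and the set of its extremal points by $\ext$.
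\end{defi}

\begin{rem}\label{rem: causal}
Condition \eqref{causal} says that $\F_k$ and $\xi$ are conditionally independent given $\F^\xi_k$. This is the usual compatibility condition (see \cite{Kur}). For independent noise it says that $\xi_k$ is independent of $\F_{k-1}$ for all $k$, so the definition agrees with those of \cite{AUY,ISY}.

Let $\pi_\xi$ denote the regular conditional law of $\eta$ given $\xi$. Then \eqref{causal} holds iff, for each $k$, the law of $(\eta_j)_{j\le k}$ under $\pi_\xi$ is $\F^\xi_k$-measurable. In particular, a solution is strong iff $\pi_\xi$ is a.s.\ a point mass.
\end{rem}

The first lemma is the familiar decomposition along the tail (cf.\ \cite{Dyn}).

\begin{lem}\label{tail}
Let $\bP\in\sP_\mu$, and let $\bP^\omega$ be a regular conditional probability given $\F_{-\infty}$.
\\{\rm(i)} For a.e.\ $\omega$, the measure $\bP^\omega$ satisfies \eqref{causal} and is trivial on $\F_{-\infty}$.
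\\{\rm(ii)} Let $\mu$ be tail-trivial. Then $\bP^\omega\in\sP_\mu$ for a.e.\ $\omega$, and $\bP(\cdot\mid A)\in\sP_\mu$ for every non-null $A\in\F_{-\infty}$. Moreover, $\bP$ is extremal iff it is trivial on $\F_{-\infty}$.
\end{lem}

\begin{proof}
(i) Condition \eqref{causal} is equivalent to the countably many identities
\begin{equation}\label{countable}
\bE[(f(\xi)-\kappa_kf)\,g]=0,
\end{equation}
where $f$ and $g$ are indicators from countable algebras generating $\sigma(\xi)$ and $\F_k$. They remain true when a factor $1_A$, $A\in\F_{-\infty}$, is inserted. Hence they hold under $\bP(\cdot\mid A)$ and under a.e.\ $\bP^\omega$.

Let $B$ belong to a countable algebra generating $\F_0$. By the same argument, a fixed version $g_k$ of $\bP(B\mid\F_k)$ is a version of $\bP^\omega(B\mid\F_k)$ for a.e.\ $\omega$. The $g_k$ converge a.s.\ to the $\F_{-\infty}$-measurable function $\omega'\mapsto\bP^{\omega'}(B)$, which is $\bP^\omega$-a.s.\ constant for a.e.\ $\omega$. Thus $\bP^\omega(B\mid\F_{-\infty})=\bP^\omega(B)$ for all such $B$, and triviality follows.

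(ii) We have $\bE[f(\xi)\mid\F_{-\infty}]=\lim_k\kappa_kf=\int f\,d\mu$. So the conditioned measures have noise law $\mu$ and are solutions. In particular, an extremal solution is trivial on $\F_{-\infty}$.

Conversely, let $\bP$ be trivial on $\F_{-\infty}$, and let $\bP'\le2\bP$ be a solution. By \eqref{causal} and \eqref{eq}, the conditional probabilities of an event $B$ given $\F_k$ under $\bP$ and under $\bP'$ have a common version $g_k$. It tends to $\bP(B)$ almost surely under $\bP$, hence under $\bP'$. Therefore $\bP'(B)=\lim_k\bE'[g_k]=\bP(B)$.
\end{proof}

Given countably many solutions $\bP^i$ with the same noise law, possibly on different state spaces, we define their \emph{coupling} by
\[
\bQ(d\eta^1\,d\eta^2\cdots d\xi)=\mu(d\xi)\prod_i\pi^i_\xi(d\eta^i).
\]

\begin{lem}\label{coupling}
The coupling is a solution of the equation on the product of the state spaces. If $\mu$ is tail-trivial and $\bP^1$ is extremal, then the tail $\sigma$-field of the coupled process is independent of $(\eta^1,\xi)$.
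\end{lem}

\begin{proof}
The first claim follows from Remark \ref{rem: causal}. Let $A$ be a tail event with $0<\bQ(A)<1$. By Lemma \ref{tail}, the laws of $(\eta^1,\xi)$ given $A$ and given $A^c$ are solutions. The extremal point $\bP^1$ is a proper convex combination of them, so both equal $\bP^1$.
\end{proof}

The situations (A)--(C) enter through one common property.

\begin{assu}\label{D}
For each $w$ there is a complete metric $D=D_w$ on $\X(w)$ which induces the product topology. For every $k$, the number $D_w(x,y)$ is a Borel function of $(x_j,y_j,w_j)_{j\le k}$.
\end{assu}

Thus the distance between two coupled solutions is tail-measurable.

\begin{lem}\label{ABC}
Each of {\rm(A)}, {\rm(B)}, {\rm(C)} implies Assumption \ref{D}.
\end{lem}

\begin{proof}
In (A) and (B), the distance $d(x_k,y_k)$ of two trajectories does not increase with $k$. Put
\[
D(x,y)=\sup_kd(x_k,y_k)=\lim_{k\to-\infty}d(x_k,y_k).
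\]
This metric is complete, and its topology is at least as fine as the product topology. In (B) we have $D(x,y)=d(x_0,y_0)$, so the topologies agree. In (A), if finitely many trajectories are at mutual $D$-distance greater than $r$, then their positions at some time $k$ are at mutual distance greater than $r$. Their number is therefore bounded in terms of $r$. Hence $(\X(w),D)$ is compact, and again the topologies agree.

In (C), take a complete right-invariant metric $d$ and put $D(x,y)=\sum_{j\le0}2^j\min\{1,d(x_j,y_j)\}$. Since $d(x_j,y_j)=d(x_jy_j^{-1},e)$ and $x_jy_j^{-1}=\phi_j(x_{j-1}y_{j-1}^{-1})$, the terms with $j>k$ are determined by $(x_k,y_k)$.
\end{proof}

\section{Existence of a solution with maximal support}\label{sec: exist}

\begin{lem}\label{maximal}
If $\sP_\mu\ne\emptyset$, there is a solution $\bP^*$ such that, with $\Y(\xi)=\supp\pi^*_\xi$, every solution satisfies $\eta\in\Y(\xi)$ a.s.
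\end{lem}

\begin{proof}
Let $(O_n)$ be a countable base of $S^{-\N}$, and let $s_n$ be the supremum of $\mu(\pi_\xi(O_n)>0)$ over all solutions. Choose countably many solutions which approach all these suprema, and let $\bP^*$ be a convex combination of them with positive weights. It attains every $s_n$. For any solution $\bP$, the solution $(\bP+\bP^*)/2$ cannot exceed $s_n$. So $\pi_\xi(O_n)>0$ implies $\pi^*_\xi(O_n)>0$, almost surely. This gives $\supp\pi_\xi\subset\Y(\xi)$.
\end{proof}

\begin{prop}\label{full}
In situation {\rm(A)}, every noise law has a solution, and $\Y(\xi)=\X(\xi)$ a.s.
\end{prop}

\begin{proof}
Let $m$ be a probability measure on $S$ with full support. By compactness, all balls of radius $r$ have $m$-measure at least some $c(r)>0$. Let $\pi^l_w$ be the law of the sequence $y$ in which $y_l$ has law $m$, $y_j=y_l$ for $j<l$, and $y_j=y_{j-1}\cdot w_j$ for $j>l$.

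Take a dense sequence $(f_i)$ in the unit ball of $C(S^{-\N})$. The functions $w\mapsto(2^{-i}\int f_i\,d\pi^l_w)_i$ are bounded in $L^2(\mu;\ell^2)$. By weak compactness and Mazur's lemma, there are finite convex combinations $\bar\pi^n$ of $\{\pi^l:l\le-n\}$, with non-random coefficients, such that $\bar\pi^n_w$ converges weakly to some $\pi_w$ for a.e.\ $w$.

The measure $\pi_w$ is carried by $\X(w)$. The measurability property in Remark \ref{rem: causal} holds for each $\pi^l$ and passes to the limit. Hence $\mu(dw)\pi_w(dx)$ is a solution. For $x\in\X(w)$, the closed set $\{y:\max_{k\le j\le0}d(x_j,y_j)\le r\}$ has $\pi^l_w$-measure at least $c(r)$ whenever $l\le k$. The same bound holds for $\pi_w$, so $x\in\supp\pi_w$.
\end{proof}

\section{Orbit space structure of the set of extremal points}\label{sec: orbit}

In this section Assumption \ref{D} is in force and $\mu$ is tail-trivial. If there is no solution we put $T_\mu=\emptyset$. From now on we suppose $\sP_\mu\neq\emptyset$.

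\begin{defi}
A \emph{frame} consists of a non-random complete separable metric space $T$ and a random isometry $\Phi$ of $T$ onto $(\Y(\xi),D)$ with the following property: for a dense sequence $(t_i)$ in $T$, the law of $((\Phi(t_i))_i,\xi)$ is an extremal solution of the equation on $S^\N$.
\end{defi}

We identify $\Phi$ with the sequence $(\Phi(t_i))_i$. By continuity, the filtration which it generates does not depend on the choice of $(t_i)$.

\begin{lem}\label{frame}
A frame exists.
\end{lem}

\begin{proof}
Couple infinitely many copies $\eta^0,\eta^1,\dots$ of $\bP^*$. Given $\xi$, they are independent with law $\pi^*_\xi$, so they a.s.\ form a dense subset of $\Y(\xi)$. Condition on the tail of the coupled process. By Lemma \ref{tail} we obtain an extremal solution on $S^\N$ under which the $\eta^i$ still form a dense subset of $\Y(\xi)$.

The distances $D(\eta^i,\eta^j)$ are tail-measurable, so under this solution they are constants $D_{ij}$. Let $T$ be the completion of the pseudometric space $(\N,D_{ij})$, and let $t_i$ be the image of $i$. Since $\Y(\xi)$ is complete, $t_i\mapsto\eta^i$ extends to an isometry of $T$ onto $\Y(\xi)$.
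\end{proof}

Fix a frame $(T,\Phi)$. The isometries of $T$ onto itself form a Polish group under pointwise convergence. It has the closed subgroup
\[
H=\{h:\ (\Phi\circ h,\xi)\law(\Phi,\xi)\}.
\]

\begin{lem}\label{key}
{\rm(i)} For any other frame $(T',\Phi')$ there is an isometry $\gamma$ of $T'$ onto $T$ with $(\Phi',\xi)\law(\Phi\circ\gamma,\xi)$.
\\{\rm(ii)} The group $H$ is compact. If $\Phi$ is coupled with a copy $\Phi'$ of itself, then $\Phi^{-1}\circ\Phi'$ has law $\omega_H$ and is independent of $(\Phi,\xi)$.
\end{lem}

\begin{proof}
Couple the two frames and put $\eps=\Phi^{-1}\circ\Phi'$. This isometry is determined by the distances
\[
d_T(\eps t'_j,t_i)=D(\Phi'(t'_j),\Phi(t_i)),
\]
so it is tail-measurable. By Lemma \ref{coupling} it is independent of $(\Phi,\xi)$, and it is also independent of $(\Phi',\xi)$. Conditioning the identity $\Phi'=\Phi\circ\eps$ on $\eps=\gamma$, we find $(\Phi',\xi)\law(\Phi\circ\gamma,\xi)$ for almost every value $\gamma$ of $\eps$. This proves (i).

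If $\Phi'$ is a copy of $\Phi$, it follows that $\eps\in H$ a.s. For $h\in H$, the conditional laws of $\Phi'\circ h$ and $\Phi'$ given $\xi$ agree. So replacing $\Phi'$ by $\Phi'\circ h$ does not change the coupling, and $\eps h\law\eps$. Take a compact set $C\subset H$ which contains $\eps$ with probability greater than $1/2$. Then $C\cap Ch\neq\emptyset$ for every $h\in H$, so $H=C^{-1}C$ is compact. The law of $\eps$ is right-invariant, hence equal to $\omega_H$.
\end{proof}

By (i), the pair $(T,H)$ depends only on $\mu$, up to isomorphism. It is the pair $(T_\mu,H_\mu)$ of Theorem \ref{main}. In situation (A), Proposition \ref{full} shows that $T$ is isometric to the compact space $\X(\xi)$. By (ii), for bounded measurable $F$,
\begin{equation}\label{uniform}
\bE[F(\Phi)\mid\xi]=\bE[F(\Phi')\mid\Phi,\xi]=\int_HF(\Phi\circ h)\,\omega_H(dh).
\end{equation}
In words, the noise determines the frame exactly up to $H$.

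Let $\sM$ be the set of $H$-invariant probability measures on $T$. For $\theta\in\sM$, let $V$ have law $\theta$ and be independent of $(\Phi,\xi)$, and let $\bP_\theta$ be the law of $(\Phi(V),\xi)$. We can now state the main theorem precisely.

\begin{thm}\label{structure}
{\rm(i)} The map $\theta\mapsto\bP_\theta$ is an affine homeomorphism of $\sM$ onto $\sP_\mu$.
\\{\rm(ii)} The conditional law of $\eta=\Phi(V)$ given $\xi$ is the image $\Phi_*\theta$.
\\{\rm(iii)} Under $\bP_\theta$ there are $T$-valued random variables $U_k$, each with law $\theta$ and independent of $\xi$, such that
\[
\F_k=\F^\xi_k\vee\sigma(U_k),\qquad k\in-\N .
\]
The orbit $HU_k$ does not depend on $k$, and it generates $\F_{-\infty}$.
\end{thm}

\begin{proof}
$1^\circ)$. Adjoining the independent variable $V$ to the filtration of $(\Phi,\xi)$ preserves \eqref{causal}. So $\bP_\theta$ is a solution. By \eqref{uniform} and the invariance of $\theta$,
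\[
\bE[f(\Phi(V))\mid\xi]=\int_H\int_Tf(\Phi(ht))\,\theta(dt)\,\omega_H(dh)=\int_Tf(\Phi(t))\,\theta(dt).
\]
This is (ii). Since $\Phi$ is injective, so is $\theta\mapsto\bP_\theta$.

$2^\circ)$. Couple an arbitrary solution $\bP$ with the frame. By Lemma \ref{maximal} we may define $V=\Phi^{-1}(\eta)$. It is determined by the distances $D(\eta,\Phi(t_i))$, so it is tail-measurable. By Lemma \ref{coupling} it is independent of $(\Phi,\xi)$. Replacing $\Phi$ by $\Phi\circ h$, $h\in H$, does not change the coupling and replaces $V$ by $h^{-1}V$. Hence the law $\theta$ of $V$ belongs to $\sM$, and $\bP=\bP_\theta$.

$3^\circ)$. The map is clearly affine. It is continuous because $t\mapsto\bE f(\Phi(t),\xi)$ is bounded and continuous whenever $f$ is. For continuity of the inverse, it is enough to show that $(\theta_n)$ is tight whenever $(\bP_{\theta_n})$ converges.

Given $\delta>0$, choose a compact set $C\subset S^{-\N}$ with $\bP_{\theta_n}(\eta\notin C)\le\delta$ for all $n$. Let $A_m$ be the set of points of $T$ at distance at least $\delta$ from $\{t_0,\dots,t_m\}$. The set $\Phi^{-1}(C)$ is compact. So the events $\{\Phi(A_m)\cap C=\emptyset\}$, which are coanalytic and hence measurable, increase to an almost sure event. Choose $m$ so that this event has probability at least $1/2$. By the independence of $V$ and $\Phi$, we get $\theta_n(A_m)\le2\delta$ for all $n$. As $T$ is complete, tightness follows. This proves (i).

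$4^\circ)$. Let $\Lambda_\xi$ be the conditional law of $\Phi$ given $\xi$. By \eqref{uniform}, its support is the compact set $\{\Phi\circ h:h\in H\}$. Fix $k$. Under $\Lambda_\xi$, the part of $\Phi$ up to time $k$ has an $\F^\xi_k$-measurable law, and the later part follows from \eqref{eq}. So $\Lambda_\xi$ is the image of Lebesgue measure on $[0,1]$ under $u\mapsto\psi(\xi,u)$, where $\psi$ is Borel and its part up to time $k$ depends only on $u$ and $(\xi_j)_{j\le k}$. By Fubini's theorem we can fix $u$ so that $\Psi=\psi(\xi,u)$ lies a.s.\ in $\supp\Lambda_\xi$. Then $\Psi$ is a function of $\xi$, and $\Psi=\Phi\circ h$ for a random $h\in H$.

Put $U_k=\Psi^{-1}(\eta)$. It is determined by the distances $D(\eta,\Psi(t_i))$, so it is $\F_k$-measurable. Conversely, $\eta=\Psi(U_k)$ shows that $\F_k\subset\F^\xi_k\vee\sigma(U_k)$. By (ii), the conditional law of $\eta$ given $\xi$ is $\Phi_*\theta=\Psi_*\theta$. Hence $U_k$ has law $\theta$ and is independent of $\xi$.

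Finally, $HU_k=HV$ for all $k$, so this orbit is $\F_{-\infty}$-measurable. Given $HV=o$, the law of $(\eta,\xi)$ is $\bP_{\theta_o}$, where $\theta_o$ is the unique invariant probability measure on the orbit $o$. This solution is extremal by (i). So every event in $\F_{-\infty}$ has conditional probability $0$ or $1$ given $HV$, and $\F_{-\infty}=\sigma(HV)$.
\end{proof}

The projection $T\to T/H$ identifies $\sM$ with the set of all probability measures on $T/H$. Also, $\Phi_*\theta$ is a point mass iff $\theta$ is. We obtain the following, which completes the proof of Theorem \ref{main}.

\begin{coro}\label{types}
The set $\ext$ is closed in $\sP_\mu$, and $o\mapsto\bP_{\theta_o}$ is a homeomorphism of $T/H$ onto it. The strong solutions are the $\bP_{\delta_t}$ with $t$ fixed by $H$. The type is {\rm(C0)} iff $T$ is a single point. If $T$ has several points, the type is {\rm(C1)} iff $H$ is transitive, {\rm(C2)} iff $H$ has a fixed point, and {\rm(C3)} otherwise.
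\end{coro}

\begin{coro}\label{polish}
Let $S=\Sigma=G$ be a non-trivial Polish group, and let $\mu$ be a tail-trivial noise law which has a solution. Take $\bP^o\in\ext$ and put
\[
H_\mu=\{h\in G:\ (h\eta,\xi)\law(\eta,\xi)\text{ under }\bP^o\}.
\]
Then $H_\mu$ is compact, and under $\bP^o$ the conditional law of $\eta$ given $\xi$ is uniform on $H_\mu\eta$. The extremal solutions are the laws of $(g\eta,\xi)$, $g\in G$, and they form the space $G/H_\mu$. The type is {\rm(C1)} iff $H_\mu=G$, and {\rm(C2)} iff $H_\mu=\{e\}$.
\end{coro}

\begin{proof}
Let $\bar G$ be the completion of $G$ for a compatible right-invariant metric. The right translations extend to isometries of $\bar G$, so the equation on $\bar G$ is of the kind (B). Under $\bP^o$, the map $\Phi(t)=(t\cdot\eta_k)_k$ is an isometry of $\bar G$ onto $\X(\xi)$. Each $\Phi(t)$ is a solution, so $\Y(\xi)=\X(\xi)$. The tail of $(\Phi,\xi)$ is trivial, so $\Phi$ is a frame.

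For two coupled copies, $\Phi^{-1}\circ\Phi'$ is the right translation by $\eta'_0\eta_0^{-1}\in G$. A subgroup which carries $\omega_H$ is all of $H$. Hence, by Lemma \ref{key}, $H$ consists of right translations by elements of $G$. These elements form $H_\mu$, which is compact as the image of $H$ under $h\mapsto h(e)$. The orbits of $H$ in $G$ are the cosets $gH_\mu$, and $\bP_\theta$ is a $G$-valued solution iff $\theta(G)=1$. Now apply Theorem \ref{structure}.
\end{proof}

\section{The group $H_\mu$}\label{sec: H}

We first consider independent noise, $\mu=\bigotimes_k\mu_k$, and write $\mu_{l,k}=\mu_{l+1}*\dots*\mu_k$.

Let $\Sigma$ be a compact metrizable topological semigroup acting continuously on the right on a compact metric space $S$. Replacing $d$ by the topologically equivalent metric $\max\{d(x,y),\sup_gd(x\cdot g,y\cdot g)\}$, we are in situation (A). Conversely, the non-expansive maps of a compact space form such a semigroup.

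Following Csisz\'ar \cite{Csi}, choose $l_n\to-\infty$ such that the limits
\[
\nu_k=\lim_n\mu_{l_n,k}\quad(k\in-\N),\qquad\nu=\lim_n\nu_{l_n}
\]
exist. From $\nu_k=\nu_l*\mu_{l,k}$ we get $\nu_k=\nu*\nu_k$, and then $\nu=\nu*\nu$. We use the classical description of idempotent measures (see \cite[Chapters 1 and 2]{HM} or \cite{Yano2}): \emph{the support $N$ of $\nu$ contains an idempotent $e$, the set $G_e=eNe$ is a compact group with unit $e$, and $\nu=\nu^L*\omega_{G_e}*\nu^R$, where $\nu^L$ and $\nu^R$ are carried by the idempotents of $Ne$ and of $eN$ respectively.}

\begin{thm}\label{semigroup}
One can take $T_\mu=S\cdot e$ with the metric $d$, and $H_\mu=\{t\mapsto t\cdot h:h\in G_e\}$. Thus uniqueness in law holds iff $G_e$ is transitive on $S\cdot e$, and a strong solution exists iff $G_e$ fixes a point of $S\cdot e$.
\end{thm}

Next let $S=\Sigma=G$ be a compact metrizable group, and let $\bP^o$ and $H=H_\mu$ be as in Corollary \ref{polish}. We regard a finite-dimensional unitary representation $\rho$ as matrix-valued and put
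\[
R_k=\int\rho\,d\mu_k,\qquad R_{l,k}=R_{l+1}\cdots R_k,\qquad\Pi_K=\int\rho\,d\omega_K .
\]
The operator norm is $\|\cdot\|$, and $\check\mu_{l,k}$ is the image of $\mu_{l,k}$ under inversion. The next theorem and its corollary contain Theorem \ref{intro series}.

\begin{thm}\label{fourier}
{\rm(i)} A closed subgroup $K$ contains a conjugate of $H$ iff there are $a_k\in G$ such that \eqref{series} holds for every irreducible $\rho$.
\\{\rm(ii)} The limits $\sigma_k=\lim_{l\to-\infty}\check\mu_{l,k}*\mu_{l,k}$ exist. Every limit point of $\sigma_k$ as $k\to-\infty$ is the Haar measure of a conjugate of $H$.
\end{thm}

In \cite[Section 5]{AUY}, three normal subgroups $H^1_\mu$, $H^2_\mu$, $H^s_\mu$ are introduced. They are the intersections of the kernels of the irreducible $\rho$ such that, respectively,
\begin{itemize}
\item $\lim_l\|R_{l,k}\|>0$ for some $k$;
\item $\lim_l|\det R_{l,k}|>0$ for some $k$;
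\item each $\rho(\eta_k)$ is $\F^\xi_k$-measurable under $\bP^o$.
\end{itemize}
It is shown there that $H^1_\mu\subset H\subset H^s_\mu\subset H^2_\mu$. We identify all three.

\begin{coro}\label{normal}
A representation $\rho$ is trivial on $H$ iff $\sum_k(\dim\rho-|R_k|^2)<\infty$. The group $H^1_\mu$ is the largest normal subgroup of $G$ contained in $H$, and $H^s_\mu=H^2_\mu$ is the smallest closed normal subgroup containing $H$.
\end{coro}

The type can also be read off from dependent noise.

\begin{prop}\label{dependent}
Let $\mu$ be any tail-trivial noise law on a non-trivial compact metrizable group. For column vectors $f\in L^2(\mu;\C^{\dim\rho})$, the limit
\[
q_\rho(f)=\lim_{l\to-\infty}\bE\,\bigl|\bE[\rho(\xi_{l+1}\cdots\xi_0)f(\xi)\mid\F^\xi_l]\bigr|^2
\]
exists and is a Hermitian form of rank equal to $\rank\Pi_H$. Hence the type is {\rm(C1)} iff $q_\rho=0$ for all non-trivial irreducible $\rho$, and {\rm(C2)} iff $q_\rho$ has rank $\dim\rho$ for all irreducible $\rho$.
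\end{prop}

\section{Examples}\label{sec: ex}

\begin{exa}
Let $T$ be a compact metric space and $H$ a closed group of its isometries. Take $S=T$, $\Sigma=H$ and $\mu_k=\omega_H$. Theorem \ref{semigroup} returns the pair $(T,H)$, so every such pair occurs. For the rotations of a closed disc, exactly one extremal solution is strong. On a group, by contrast, either all of them are strong or none is.
\end{exa}

\begin{exa}\label{ex: sharp}
Let $S=[0,\infty)$, let $c_0,c_1,\dots$ be independent and uniform on $\{0,1\}$, and let $\xi_{-n}$ be the non-expansive map
\[
x\mapsto\min\bigl\{x,\ \max\{2^{n+1}-x,\ c_n\}\bigr\}.
\]
It fixes $0,1,2,4,\dots,2^n$ and sends $2^{n+1}$ to $c_n$. So for each $m$ there is a strong, hence extremal, solution with $\eta_k=2^{m+1}$ for $k<-m$ and $\eta_k=c_m$ for $k\ge-m$. As $m\to\infty$, its law tends to the average of the constant solutions $0$ and $1$. Thus $\ext$ is not closed, and Theorem \ref{main}(i) fails.

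The same maps extend continuously to $[0,\infty]$. So the theorem also fails for continuous maps of a compact interval.
\end{exa}

\begin{exa}
Unlike Yor's criterion, a criterion for uniqueness on non-abelian groups cannot consist of series with local terms. In the symmetric group $\mathfrak S_3$, let $A=\{e,(12)\}$ and $c=(123)$. Put $\mu_k=\delta_e$ except at the times $k=-2^n$. At these times repeat periodically either
\[
(\omega_A,\delta_c,\delta_{c^{-1}})\qquad\text{or}\qquad(\omega_A,\delta_c,\omega_A,\delta_{c^{-1}}).
\]
In the first case the product over a period is $\omega_A$. In the second it is the convolution of the Haar measures of two distinct subgroups of order $2$, whose powers tend to $\omega_{\mathfrak S_3}$. By Theorem \ref{fourier}(ii), the types are (C3) and (C1).

However, for each $r$, the same blocks $(\mu_{k-r},\dots,\mu_k)$ occur infinitely often in the two sequences, and all other blocks together occur finitely often. Hence a series $\sum_kF(\mu_{k-r},\dots,\mu_k)$ with $0\le F<\infty$ converges for both or for neither. The constants $a_k$ in \eqref{series} carry the necessary non-local information.
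\end{exa}

\section{Proof of the characterization theorems}\label{sec: proof}

First we treat semigroups. For independent noise, solutions correspond bijectively to their marginal laws, which are the sequences satisfying $\lambda_k=\lambda_{k-1}*\mu_k$. This follows from Kolmogorov's extension theorem; see \cite[Proposition 2.1]{HY2}.

\begin{proof}[Proof of Theorem \ref{semigroup}]
Write $\omega=\omega_{G_e}$. If $f$ is an idempotent of $Ne$, then $ef$ is an idempotent of the group $G_e$, so $ef=e$. Similarly $fe=e$ for idempotents $f$ of $eN$. Hence
\[
\delta_e*\nu=\omega*\nu^R,\quad\nu*\delta_e=\nu^L*\omega,\quad\delta_e*\nu*\delta_e=\omega,\quad\nu*\delta_e*\nu=\nu .
\]
In particular $\nu_k=\nu*\delta_e*\nu_k$. Let $\zeta$ be the $\Sigma$-valued solution with marginal laws $\delta_e*\nu_k$. Note that $e\zeta_k=\zeta_k$.

$1^\circ)$. Consider a solution with marginal laws $\lambda_k$ on any compact metric space $S'$ on which $\Sigma$ acts continuously. If $\lambda$ is a limit point of $(\lambda_{l_n})$, then $\lambda_k=\lambda*\nu_k$, and so $\lambda_{l_n}\to\lambda*\nu$. It follows that
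\[
\lambda_k=\theta*\delta_e*\nu_k,\qquad\text{where}\quad\theta=\lambda*\nu*\delta_e=\lim_n\lambda_{l_n}*\delta_e .
\]
Thus the solution has the law of $(V\cdot\zeta,\xi)$, where $V\in S'\cdot e$ has law $\theta$ and is independent of $(\zeta,\xi)$. For $\zeta$ itself, $\theta=\omega$.

$2^\circ)$. Since $\delta_e*\nu_k=\omega*\nu^R*\nu_k$, we have $(h\zeta,\xi)\law(\zeta,\xi)$ for $h\in G_e$. Suppose that the law of $(\zeta,\xi)$ is the average of two solutions. Their measures $\theta$ have average $\omega$, so they are carried by $G_e$. By $1^\circ)$, both solutions equal the law of $(\zeta,\xi)$. Hence $\zeta$ is extremal.

$3^\circ)$. Couple $\zeta$ with an $S'$-valued solution $\eta$, and apply $1^\circ)$ on $\Sigma\times S'$. We get $(\zeta,\eta)\law(A\tilde\zeta,V\cdot\tilde\zeta)$, where $\tilde\zeta$ is a copy of $\zeta$ and $A\in G_e$. Now $V\cdot\tilde\zeta=(V\cdot A^{-1})\cdot(A\tilde\zeta)$. Taking for $\eta$ the solution $\bP^*$ and using Proposition \ref{full}, we see that $\Phi(t)=t\cdot\zeta$ maps the compact set $S\cdot e$ onto $\X(\xi)$ a.s. Taking for $\eta$ a copy $\zeta'$ of $\zeta$, we have $V\in G_e$, and so $\zeta'\in G_e\zeta$ a.s.

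$4^\circ)$. The group $G_e$ acts on $S\cdot e$ by non-expansive maps with non-expansive inverses, hence by isometries. For $t,t'\in S\cdot e$,
\[
d(t,t')\ge d(t\cdot\zeta_{l_n},t'\cdot\zeta_{l_n})\ge d(t\cdot\zeta_{l_n}e,t'\cdot\zeta_{l_n}e).
\]
The law of $\zeta_{l_n}e$ tends to $\omega$, so the right side tends to $d(t,t')$ in probability. Hence $D(\Phi(t),\Phi(t'))=d(t,t')$ a.s., and by separability $\Phi$ is a.s.\ an isometry. Its tail is trivial by $2^\circ)$, so it is a frame.

The maps $t\mapsto t\cdot h$, $h\in G_e$, form a compact subgroup of $H_\mu$ by $2^\circ)$. By $3^\circ)$ and Lemma \ref{key}(ii), this subgroup carries the Haar measure of $H_\mu$. So it equals $H_\mu$.
\end{proof}

Second we treat compact groups. We work under $\bP^o$. By Corollary \ref{polish},
\begin{equation}\label{condexp}
\bE[\rho(\eta_k)\mid\xi]=\Pi_H\rho(\eta_k).
\end{equation}
For independent noise, the matrices $M_k=\bE[\rho(\eta_k)]$ therefore satisfy $M_k=M_{k-1}R_k=\Pi_HM_k$ and $\|M_k\|\le1$.

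\begin{lem}\label{asymp}
Let the noise be independent.
\\{\rm(i)} For each $k$, $R_{l,k}-\rho(\eta_l)^{-1}M_k\to0$ a.s.\ as $l\to-\infty$.
\\{\rm(ii)} There are $b_l\in G$ such that $M_l-\Pi_H\rho(b_l)\to0$ for every $\rho$.
\end{lem}

\begin{proof}
(i) The reversed martingale $\bE[\rho(\eta_k)\mid\F_l]=\rho(\eta_l)R_{l,k}$ tends to $M_k$, because the tail is trivial.

(ii) The martingale $\bE[\rho(\eta_0)\mid\xi_{l+1},\dots,\xi_0]=M_l\,\rho(\xi_{l+1}\cdots\xi_0)$ tends in $L^2$ to $\Pi_H\rho(\eta_0)$, by \eqref{condexp}. Since $\rho$ is unitary, this means $\bE|M_l-\Pi_H\rho(\eta_l)|^2\to0$. Enumerate the irreducible representations as $\rho_1,\rho_2,\dots$, with repetitions if $G$ is finite. Choose $b_l$ to minimize
\[
b\mapsto\sum_n2^{-n}(\dim\rho_n)^{-1}\bigl|\bE[\rho_n(\eta_l)]-\Pi_H\rho_n(b)\bigr|^2 .
\]
The minimum is at most the expected value at $b=\eta_l$, which tends to $0$.
\end{proof}

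\begin{proof}[Proof of Theorem \ref{fourier}]
$1^\circ)$. The Fourier coefficient of $\check\mu_{l,k}*\mu_{l,k}$ at $\rho$ is $R_{l,k}^*R_{l,k}$. By Lemma \ref{asymp} it tends to $M_k^*M_k$ as $l\to-\infty$, and $M_k^*M_k-\rho(b_k)^{-1}\Pi_H\rho(b_k)\to0$ as $k\to-\infty$. Claim (ii) follows from the Peter--Weyl theorem and the compactness of $G$.

$2^\circ)$. Assume \eqref{series}, and let $s_k$ be the sum of its terms of index at most $k$. From
\[
\Pi_K\rho(a_l)R_{l,k}-\Pi_K\rho(a_k)=\sum_{j=l+1}^k\bigl(\Pi_K\rho(a_{j-1})R_j-\Pi_K\rho(a_j)\bigr)R_{j,k}
\]
we see that the left side has norm at most $s_k$. Fix a sample point at which Lemma \ref{asymp}(i) holds for all $k$ and all irreducible $\rho$. Let $b$ be a limit point of $a_l\eta_l^{-1}$. Then $\|\Pi_K\rho(b)M_k-\Pi_K\rho(a_k)\|\le s_k$. For a row vector $v$ with $v\Pi_K=v$, it follows that
\[
|v\rho(b)\Pi_H|\ge|v\rho(b)\Pi_HM_k|=|v\rho(b)M_k|\ge(1-s_k)|v| .
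\]
Letting $k\to-\infty$ shows that $v\rho(b)$ is fixed by $H$. So every $g\in bHb^{-1}$ satisfies $\Pi_K\rho(g)=\Pi_K$ for all $\rho$. This means $\omega_K*\delta_g=\omega_K$, i.e., $g\in K$.

$3^\circ)$. Conversely, let $K$ contain a conjugate of $H$. After translating $\bP^o$ we may assume $H\subset K$. Then $\Pi_K=\Pi_K\Pi_H$, so it suffices to treat $K=H$.

Fix a representation $\rho$, not necessarily irreducible. The compact Lie group $\rho(G)$ acts orthogonally, by right multiplication, on the real Euclidean space of matrices. The orbit $O=\Pi_H\rho(G)$ is a compact smooth submanifold. The nearest-point projection onto $O$ is smooth in a tubular neighbourhood and commutes with the action. Multiply it by a smooth cutoff function of $\dist(\cdot,O)^2$. We obtain a smooth, compactly supported map $F$ which equals this projection near $O$ and satisfies $F(X\rho(g))=F(X)\rho(g)$.

By Taylor's formula, there is a constant $C$ such that
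\[
|\bE F(X)-F(\bE X)|\le C\,\bE|X-\bE X|^2
\]
for every bounded random matrix $X$. We apply this to $X=M_{k-1}\rho(\xi_k)$, which has mean $M_k$ and constant norm $|M_{k-1}|$. The result is
\[
|F(M_{k-1})R_k-F(M_k)|\le C\bigl(|M_{k-1}|^2-|M_k|^2\bigr),
\]
and the right side is summable over $k$. By Lemma \ref{asymp}(ii), $\dist(M_k,O)\to0$. So for all sufficiently negative $k$ we can write $F(M_k)=\Pi_H\rho(a_k)$. Putting
\[
\Delta_k(a,\rho)=|\Pi_H\rho(a_{k-1})R_k-\Pi_H\rho(a_k)|,
\]
we have found a sequence $a$ with $\sum_k\Delta_k(a,\rho)<\infty$ and $\Pi_H\rho(a_k)-M_k\to0$.

$4^\circ)$. It remains to make the sequence independent of $\rho$. Let $a^{(n)}$ be the sequence given by $3^\circ)$ for $\rho_1\oplus\dots\oplus\rho_n$. Choose $0>k_1>k_2>\cdots$ such that, for $\rho\in\{\rho_1,\dots,\rho_n\}$,
\[
\sum_{k\le k_n}\Delta_k(a^{(n)},\rho)\le2^{-n},\qquad\sup_{k\le k_n}|\Pi_H\rho(a^{(n)}_k)-M_k|\le2^{-n}.
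\]
Put $a_k=a^{(n)}_k$ for $k_{n+1}<k\le k_n$, and $a_k=e$ for $k>k_1$. In the $n$-th block, $\Delta_k(a,\rho)$ differs from $\Delta_k(a^{(n)},\rho)$ only at $k=k_{n+1}+1$, and there by at most $2^{-n}+2^{-n-1}$ if $\rho\in\{\rho_1,\dots,\rho_n\}$. So for such $\rho$ the block contributes at most $3\cdot2^{-n}$. This proves \eqref{series}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
By Lemma \ref{asymp}, the singular values of $R_{l,k}$ tend to those of $M_k$ as $l\to-\infty$, and the latter tend to those of $\Pi_H$ as $k\to-\infty$. Recall that $M_k=\Pi_HM_k$. Hence $\lim_l\|R_{l,k}\|>0$ for some $k$ iff $\Pi_H\ne0$, and $\lim_l|\det R_{l,k}|>0$ for some $k$ iff $\Pi_H=I$.

The determinant condition is equivalent to $\sum_k(1-|\det R_k|)<\infty$. The singular values of $R_k$ lie in $[0,1]$, so
\[
1-|\det R_k|\le\dim\rho-|R_k|^2\le2\dim\rho\,(1-|\det R_k|).
\]
This gives the first claim.

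By \eqref{condexp} and Remark \ref{rem: causal}, $\rho(\eta_k)$ is $\F^\xi_k$-measurable iff $\Pi_H=I$. So $H^s_\mu$ and $H^2_\mu$ both equal the intersection of the kernels containing $H$. This is the smallest closed normal subgroup containing $H$.

Finally, if $\rho$ is irreducible and $\Pi_H\neq0$, the rows of the matrices $\Pi_H\rho(x)$, $x\in G$, span the representation space. So $g\in H^1_\mu$ iff $\Pi_H\rho(xgx^{-1})=\Pi_H$ for all $x$ and all irreducible $\rho$. This says that all conjugates of $g$ lie in $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dependent}]
By \eqref{causal},
\[
\bE[\rho(\eta_0)f(\xi)\mid\F_l]=\rho(\eta_l)\,\bE[\rho(\xi_{l+1}\cdots\xi_0)f(\xi)\mid\F^\xi_l].
\]
By tail triviality and \eqref{condexp}, the left side tends in $L^2$ to $Lf:=\bE[\Pi_H\rho(\eta_0)f(\xi)]$. Hence $q_\rho(f)=|Lf|^2$. For a column vector $u$, the variable $f=(\Pi_H\rho(\eta_0))^*u$ is a function of $\xi$, and $Lf=\Pi_Hu$. So $L$ and $\Pi_H$ have the same range. The last claim follows from Corollary \ref{polish} and the Peter--Weyl theorem.
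\end{proof}

\section{Arbitrary noise laws}\label{sec: arb}

Tail triviality cannot simply be deleted from Corollary \ref{polish}. If all $\xi_k$ equal one uniform element of $\Z/2\Z$, there are four extremal solutions, so the group is not transitive on them. The remedy is to let $T_\mu$ and $H_\mu$ depend on the tail of the noise.

Let Assumption \ref{D} hold, and let $\mu$ be any noise law. Let $Z=Z(\xi)$ be a regular conditional law of $\xi$ given $\F^\xi_{-\infty}$, and let $m$ be the law of this random measure. Apply Lemma \ref{tail}(i) with a one-point state space. We obtain a Borel set $\mathscr Z$ of full $m$-measure such that each $z\in\mathscr Z$ is a tail-trivial noise law, has the $\kappa_k$ as its conditional laws, and satisfies $z(Z=z)=1$. In particular $(T_z,H_z)$ is defined for $z\in\mathscr Z$.

\begin{thm}\label{arbitrary}
The solutions for $\mu$ are the mixtures $\int\bP_z\,m(dz)$ of measurable families $\bP_z\in\sP_z$, and the family is unique up to $m$-null sets. Moreover:
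\\{\rm(i)} a solution exists iff $T_z\ne\emptyset$ for a.e.\ $z$;
\\{\rm(ii)} there is exactly one solution iff $T_z$ is a single $H_z$-orbit for a.e.\ $z$;
\\{\rm(iii)} a strong solution exists iff $H_z$ has a fixed point for a.e.\ $z$.
\end{thm}

\begin{proof}
Let $\bP\in\sP_\mu$ and $\bP_z=\bP(\cdot\mid Z=z)$. Since $Z$ is $\F_{-\infty}$-measurable, the identities \eqref{countable} hold under a.e.\ $\bP_z$, and the noise law of $\bP_z$ is $z$. So $\bP_z\in\sP_z$. Conversely, integrating \eqref{countable} shows that every mixture is a solution, and $z(Z=z)=1$ shows that the family is its disintegration. The conditional law of $\eta$ given $\xi$ under $\bP$ is that under $\bP_{Z(\xi)}$. Hence $\bP$ is strong iff a.e.\ $\bP_z$ is strong.

By \eqref{countable}, the set $\{(z,\bP):z\in\mathscr Z,\ \bP\in\sP_z\}$ is Borel. So is its subset on which $\bP$ is strong. Indeed, let $\mathscr A_n$ be finite $\sigma$-fields increasing to $\sigma(\xi)$. Then $\bP$ is strong iff
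\[
\lim_n\bE\bigl[\bP(\eta\in B\mid\mathscr A_n)^2\bigr]=\bP(\eta\in B)
\]
for all $B$ in a countable generating algebra.

By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, a Borel subset of a product of Polish spaces has a universally measurable selection over its projection. We can therefore select measurably a solution, a strong solution, or a pair of distinct solutions, on the set of those $z$ for which one exists. Consequently each of the three properties holds for $\mu$ iff it holds for a.e.\ $z$. Theorem \ref{structure} and Corollary \ref{types} complete the proof.
\end{proof}

\end{document}
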